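\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\underline X}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Universality of the $\G$-invariant by uncrossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Derksen and Fink proved that the coefficients of the $\G$-invariant span the
space of rational valuative invariants, both for matroids and for polymatroids.
We give a short proof from the definitions. One application of the submodular
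inequality yields a four-term identity between polytopes, and this identity
replaces the Brianchon--Gram theorem. No basis of Schubert matroids is needed.
The same identity also gives the equivalence of the weak and strong valuative
properties.
\end{abstract}

\section{Introduction}

Matroids go back to Whitney~\cite{Whitney}. Polymatroids, in which a single
element may have rank greater than one, go back to Edmonds~\cite{Edmonds}.
We treat both as rank functions on the set $E=\{1,\dots,d\}$, leaving aside the
trivial case $d=0$.

\begin{definition}
A \emph{polymatroid} of rank $r$ is a weakly increasing function
$\rk:2^E\to\Z$ with $\rk(\emptyset)=0$ and $\rk(E)=r$ that is
\emph{submodular}:
\[
\rk(A\cap B)+\rk(A\cup B)\le \rk(A)+\rk(B)\qquad(A,B\subseteq E).
\]
It is a \emph{matroid} if no singleton has rank greater than $1$.
\end{definition}

Fix $d$ and $r$, and let $S$ be either the set of all matroids or the set of all
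polymatroids of rank $r$ on $E$. Put $c=1$ in the first case and $c=r$ in the
second. In both cases $S$ consists of the polymatroids of rank $r$ whose
singletons have rank at most $c$. A function $f$ on $S$ is an \emph{invariant}
if $f(\rk\circ\sigma)=f(\rk)$ for all $\rk\in S$ and all permutations $\sigma$
of $E$.

For $x\in\R^d$ write $x(A)=\sum_{k\in A}x_k$. The \emph{base polytope} of
$\rk\in S$ is
\[
Q(\rk)=\{x\in\R^d\mid x(E)=r,\ x(A)\le\rk(A)\text{ for all }A\subseteq E\}.
\]
The inequalities for the singletons and their complements place it inside
\[
\Delta=\{x\in[0,c]^d\mid x(E)=r\}.
\]
We write $[\Pi]$ for the indicator function of a set $\Pi$.

\begin{definition}\label{def:val}
A function $f$ from $S$ to an abelian group is (strongly) \emph{valuative} if
every relation $\sum_k a_k[Q(\rk_k)]=0$, with $a_k\in\Z$ and $\rk_k\in S$,
implies $\sum_k a_kf(\rk_k)=0$.
\end{definition}

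Let $\X:\emptyset=X_0\subset X_1\subset\dots\subset X_d=E$ be a maximal chain of
subsets. The increments $\rk(X_k)-\rk(X_{k-1})$ of any $\rk\in S$ form a vector
in $\Delta\cap\Z^d$. For $\alpha\in\Delta\cap\Z^d$, let $s_{\X,\alpha}(\rk)$ be
$1$ if this vector equals $\alpha$, and $0$ otherwise. Derksen's invariant
\cite{Derksen} is
\[
\G(\rk)=\sum_\alpha g_\alpha(\rk)\,U_\alpha,
\qquad\text{where}\quad g_\alpha=\sum_{\X}s_{\X,\alpha}.
\]
Here the $U_\alpha$ are linearly independent quasi-symmetric functions, which
may be read as formal symbols. Derksen showed that $\G$ is valuative and that it
determines both the Tutte polynomial and the invariant of Billera, Jia and
Reiner~\cite{BJR}. He asked whether it determines every rational valuative
invariant.

Derksen and Fink~\cite{DF} proved that it does. They extend the theory to
unbounded polyhedra, apply the Brianchon--Gram theorem to a perturbation of
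$Q(\rk)$, and pass to a limit. From the resulting cones they extract a basis of
Schubert (poly)matroids, and they then construct bases for the dual and
symmetrized modules. Eur, Sanchez and Supina~\cite{ESS} prove a generalization to
Coxeter matroids, using the Brianchon--Gram theorem and $0$-Hecke algebras. Eur,
Huh and Larson \cite[Corollary~7.9]{EHL} recover the Schubert basis from the
geometry of the stellahedral toric variety; see \cite{EL} for the toric approach
to polymatroids. Ardila and Sanchez~\cite{AS} develop the subject through Hopf
monoids. Other forms of the Schubert expansion appear in \cite{Hampe,FF,FSS}.

\subsection*{Main results}

Our purpose is a direct proof of the following theorem.

\begin{theorem}[{\cite[Theorem~1.4]{DF}}]\label{thm:main}
For matroids and for polymatroids, a function $f:S\to\Q$ is a valuative
invariant if and only if it is a $\Q$-linear combination of the coefficients
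$g_\alpha$ of $\G$.
\end{theorem}

The proof occupies Sections~\ref{sec:chains}--\ref{sec:inv} and quotes no other
result. A four-term identity lets us discard defining inequalities of $Q(\rk)$
until the remaining ones are indexed by a chain. Hence a valuative function is a
sum of functions, each of which sees only the ranks along one chain. Averaging
over the symmetric group turns such a sum into a combination of the $g_\alpha$.
The argument uses no face structure, no perturbation and no basis. It does not
even use that the auxiliary polytopes are base polytopes.

The next two theorems are not needed for Theorem~\ref{thm:main}. We include them
so that the other usual readings of the words ``universal'' and ``valuative''
are covered as well. The first is also due to Derksen and Fink, and is proved in
Section~\ref{sec:bases}.

\begin{theorem}\label{thm:bases}\leavevmode
\begin{enumerate}
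\item[(a)] The functions $g_\alpha$, $\alpha\in\Delta\cap\Z^d$, are linearly
independent. So the space of rational valuative invariants has dimension
$\binom dr$ for matroids and $\binom{d+r-1}{r}$ for polymatroids.
\item[(b)] Consider the polytopes
$\{x\in\Delta\mid x(A)\le\rk(A)\text{ for all }A\in C\}$, where $\rk\in S$ and
$C$ is a chain of subsets of $E$. Their indicator functions, each taken once,
form a basis of the $\Z$-module generated by all $[Q(\rk)]$, $\rk\in S$.
\end{enumerate}
\end{theorem}

By Theorems~\ref{thm:main} and~\ref{thm:bases}(a), applied coordinatewise, every
valuative invariant with values in a $\Q$-vector space equals $\psi\circ\G$ for
a unique linear map $\psi$ on the span of the $U_\alpha$.

\begin{theorem}\label{thm:weak}
For a function $f$ from $S$ to an abelian group, viewed as a function of the
base polytope, the following are equivalent:
\begin{enumerate}
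\item[(a)] $f$ is valuative;
\item[(b)] $f$ is weakly valuative, that is, it satisfies inclusion--exclusion
for decompositions of a base polytope into base polytopes;
\item[(c)] $f(\Pi\cup\Pi')+f(\Pi\cap\Pi')=f(\Pi)+f(\Pi')$ whenever all four sets
are base polytopes of members of $S$.
\end{enumerate}
\end{theorem}

This is proved in Appendix~\ref{app}. The equivalence of (a) and (b) is due to
Derksen and Fink \cite[Section~3 and Appendix~A]{DF}. Conditions of these kinds
are compared in \cite[Appendix~A]{EHL}.

What is new here, to our knowledge, is the recursion of
Section~\ref{sec:chains} and its use in these proofs. Its ingredients are old.
\emph{Uncrossing}, the replacement of two sets by their union and intersection,
is a standard device in submodular optimization \cite{Edmonds,Schrijver}.
Geometrically, our recursion stretches a polytope in the two directions
$\pm(e_i-e_j)$, and stretching in one such direction occurs in
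\cite[Appendix~A]{DF}. Proposition~\ref{prop:chains} is a less explicit form of
\cite[Theorem~4.2]{DF}. The proof that $\G$ is valuative follows the method of
Ardila, Fink and Rinc\'on~\cite{AFR}, and we claim no novelty for it.

\section{Decompositions along chains}\label{sec:chains}

By a \emph{lattice} we mean a family of subsets of $E$ that contains $\emptyset$
and $E$ and is closed under union and intersection. From now on a \emph{chain}
is a lattice that is totally ordered by inclusion. For a lattice $L$ and
$\rk\in S$, put
\[
Q_L=Q_L(\rk)=\{x\in\Delta\mid x(A)\le\rk(A)\text{ for all }A\in L\}.
\]
For $L=2^E$ this is $Q(\rk)$. Two distinct elements $i,j\in E$ determine three
sublattices of $L$:
\[
L_1=\{A\in L\mid i\in A\Rightarrow j\in A\},\qquad
L_2=\{A\in L\mid j\in A\Rightarrow i\in A\},\qquad
L_0=L_1\cap L_2.
\]

\begin{lemma}\label{lem:uncross}
We have $Q_{L_1}\cap Q_{L_2}=Q_L$ and $Q_{L_1}\cup Q_{L_2}=Q_{L_0}$.
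Consequently
\begin{equation}\label{eq:four}
[Q_L]=[Q_{L_1}]+[Q_{L_2}]-[Q_{L_0}].
\end{equation}
\end{lemma}

\begin{proof}
The first equality holds because $L_1\cup L_2=L$. Clearly
$Q_{L_1}\cup Q_{L_2}\subseteq Q_{L_0}$. Suppose that some $x\in Q_{L_0}$ lies in
neither $Q_{L_1}$ nor $Q_{L_2}$, say $x(A)>\rk(A)$ and $x(B)>\rk(B)$ with
$A\in L_1$ and $B\in L_2$. Then $A,B\notin L_0$, so $A\cap\{i,j\}=\{j\}$ and
$B\cap\{i,j\}=\{i\}$. Hence $A\cap B$ and $A\cup B$ belong to $L_0$, and
\[
\rk(A)+\rk(B)<x(A)+x(B)=x(A\cap B)+x(A\cup B)\le\rk(A\cap B)+\rk(A\cup B).
\]
This contradicts submodularity.
\end{proof}

\begin{proposition}\label{prop:chains}
There are integers $n_C$, indexed by the chains $C$ and independent of $\rk$,
such that
\[
[Q(\rk)]=\sum_C n_C\,[Q_C(\rk)]\qquad\text{for all }\rk\in S.
\]
\end{proposition}

\begin{proof}
For each lattice $L$ that is not a chain, choose incomparable sets $A,B\in L$
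and elements $i\in A\setminus B$ and $j\in B\setminus A$. Then $A\notin L_1$ and
$B\notin L_2$, so $L_0$, $L_1$ and $L_2$ all have fewer members than $L$. Start
with $L=2^E$ and apply \eqref{eq:four} until only chains remain. None of the
choices involves $\rk$.
\end{proof}

\begin{example}\label{ex:square}
Let $\rk$ be the matroid of rank $2$ on four elements whose parallel classes are
$\{1,2\}$ and $\{3,4\}$. Its base polytope is a square, equal to $Q_L$ for
$L=\{\emptyset,\{1,2\},\{3,4\},E\}$. Take $i=1$ and $j=3$. Then $Q_{L_0}$ is the
octahedron $\Delta$, and $Q_{L_1}$ and $Q_{L_2}$ are the two pyramids into which
the square cuts it.
\end{example}

\section{Valuative functions}\label{sec:fun}

We need the existence of the Euler characteristic, and recall the classical
slicing argument (see \cite{Hadwiger} or \cite[Section~I.7]{Barvinok}).

\begin{lemma}\label{lem:euler}
If $\Pi_1,\dots,\Pi_m\subseteq\R^n$ are compact convex sets and
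$\sum_k a_k[\Pi_k]=0$, then the coefficients $a_k$ with $\Pi_k\ne\emptyset$ have
sum $0$.
\end{lemma}

\begin{proof}
Discard the empty sets and use induction on $n$, the case $n=0$ being clear. Let
the closed interval $I_k$ be the projection of $\Pi_k$ to the last coordinate.
The induction hypothesis, applied in each hyperplane $x_n=t$, gives
$\sum_k a_k[I_k]=0$. Comparing the values of this function at $t$ and just to
the right of $t$ shows that the $a_k$ with $\max I_k=t$ have sum $0$. Now add
over all right endpoints $t$.
\end{proof}

\begin{proposition}\label{prop:s}
Each $s_{\X,\alpha}:S\to\Z$ is valuative, and every valuative function
$f:S\to\Q$ is a linear combination of the $s_{\X,\alpha}$.
\end{proposition}

\begin{proof}
For the first assertion, relabel $E$ so that $X_k=\{1,\dots,k\}$. Given
$\rk\in S$, consider Edmonds' \emph{greedy point} $v$, with
$v_k=\rk(X_k)-\rk(X_{k-1})$. If $k\in A$, then submodularity gives
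$v_k\le\rk(A\cap X_k)-\rk(A\cap X_{k-1})$. Summing over $k\in A$ gives
$v(A)\le\rk(A)$. Thus
\begin{equation}\label{eq:greedy}
v\in Q(\rk)\qquad\text{and}\qquad v(X_k)=\rk(X_k)\text{ for all }k.
\end{equation}
For $t\in\Z^d$, let $m_t(\rk)$ be $1$ if $\rk(X_k)\ge t_k$ for all $k$, and $0$
otherwise. By \eqref{eq:greedy}, $m_t(\rk)=1$ exactly when $Q(\rk)$ meets the
closed convex set $K=\{x\mid x(X_k)\ge t_k\text{ for all }k\}$. Multiplying any
relation among the $[Q(\rk)]$ by $[K]$ and applying Lemma~\ref{lem:euler}, we
see that $m_t$ is valuative. Hence so is
\[
s_{\X,\alpha}=\sum_{u\in\{0,1\}^d}(-1)^{u_1+\dots+u_d}\,m_{t+u},
\qquad\text{where }t_k=\alpha_1+\dots+\alpha_k.
\]

Now let $f:S\to\Q$ be valuative. The assignment $[Q(\rk)]\mapsto f(\rk)$
respects all rational linear relations. It therefore extends to a linear form
$\widehat f$ on the finite-dimensional $\Q$-vector space spanned by all the
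$[Q_L(\rk)]$. By Proposition~\ref{prop:chains},
\[
f(\rk)=\sum_C n_C\,\widehat f\big([Q_C(\rk)]\big).
\]
Given $C$, choose a maximal chain $\X$ containing it. The term indexed by $C$
depends only on the increments of $\rk$ along $\X$. As a function of $\rk$, it
is thus a linear combination of the $s_{\X,\alpha}$.
\end{proof}

\section{Valuative invariants}\label{sec:inv}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The permutations of $E$ act simply transitively on the maximal chains, and
$s_{\X,\alpha}(\rk\circ\sigma)=s_{\sigma\X,\alpha}(\rk)$. So for every $\X$ we
have
\[
g_\alpha(\rk)=\sum_\sigma s_{\X,\alpha}(\rk\circ\sigma).
\]
In particular $g_\alpha$ is an invariant, and it is valuative by
Proposition~\ref{prop:s}. Conversely, let $f$ be a valuative invariant. By the
same proposition, $f=\sum_{\X,\alpha}b_{\X,\alpha}s_{\X,\alpha}$ with
$b_{\X,\alpha}\in\Q$. Then
\[
f(\rk)=\frac1{d!}\sum_\sigma f(\rk\circ\sigma)
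=\frac1{d!}\sum_{\X,\alpha}b_{\X,\alpha}\,g_\alpha(\rk).\qedhere
\]
\end{proof}

\begin{example}
In Example~\ref{ex:square}, the value of $\G$ is $24U_{1100}$ on the octahedron,
$20U_{1100}+4U_{1010}$ on each pyramid, and $16U_{1100}+8U_{1010}$ on the
square, in agreement with \eqref{eq:four}.
\end{example}

\section{Bases and dimensions}\label{sec:bases}

For the remaining theorems we need to know that the $Q_L$ are base polytopes.
This follows from a standard convolution of submodular functions; compare the
proof of \cite[Lemma~2.3]{DF}.

\begin{lemma}\label{lem:conv}
For $\rk\in S$ and a lattice $L$, the function
\[
\rk_L(A)=\min_{B\in L}\big(\rk(B)+c\,|A\setminus B|\big)
\]
belongs to $S$, agrees with $\rk$ on $L$, and has base polytope $Q_L(\rk)$.
\end{lemma}

\begin{proof}
We have $\rk(A)\le\rk(A\cup B)\le\rk(B)+c|A\setminus B|$. So $\rk_L\ge\rk$, with
equality on $L$, and in particular at $\emptyset$ and $E$. The function $\rk_L$
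is weakly increasing, and taking $B=\emptyset$ shows that it is at most $c$ on
singletons. It is submodular because $\rk$ is submodular, $L$ is a lattice, and
\[
|(A\cap A')\setminus(B\cap B')|+|(A\cup A')\setminus(B\cup B')|
\le|A\setminus B|+|A'\setminus B'|,
\]
as one checks element by element. Hence $\rk_L\in S$ and
$Q(\rk_L)\subseteq Q_L(\rk)$. The reverse inclusion holds because
$x(A)\le x(B)+c|A\setminus B|$ for all $x\in\Delta$.
\end{proof}

Both parts of Theorem~\ref{thm:bases} now follow by triangularity, as in
\cite[Section~5]{DF}.

\begin{proof}[Proof of Theorem~\ref{thm:bases}(a)]
Let $X_k=\{1,\dots,k\}$ and $\alpha\in\Delta\cap\Z^d$. The function
$A\mapsto\alpha(A)$ belongs to $S$. By Lemma~\ref{lem:conv}, so does
\[
\rho_\alpha(A)=\min_{0\le l\le d}\big(\alpha(X_l)+c\,|A\setminus X_l|\big),
\]
and $\rho_\alpha(X_k)=\alpha(X_k)$ for all $k$. Thus $g_\alpha(\rho_\alpha)>0$.
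Among the sets $A$ of size $k$, the set $X_k$ minimizes every
$|A\setminus X_l|$, so $\rho_\alpha(A)\ge\alpha(X_k)$ for all such $A$.
Therefore $g_\beta(\rho_\alpha)\ne0$ forces $\beta(X_k)\ge\alpha(X_k)$ for all
$k$. In lexicographic order, the matrix $\big(g_\beta(\rho_\alpha)\big)$ is then
triangular with nonzero diagonal. The dimensions follow from
Theorem~\ref{thm:main} by counting $\Delta\cap\Z^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bases}(b)]
The functions $[Q_C(\rk)]$ lie in the module by Lemma~\ref{lem:conv}, and they
generate it by Proposition~\ref{prop:chains}. Suppose that there is a nontrivial
relation among distinct ones. Let $\Pi=Q_C(\rk)$ be minimal under inclusion
among the polytopes with nonzero coefficient. Let $f(\rk')$ be $1$ if
$Q(\rk')\subseteq\Pi$, and $0$ otherwise. By \eqref{eq:greedy}, applied to a
maximal chain $\X$ containing $C$, we have $f(\rk')=1$ exactly when
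$\rk'\le\rk$ on $C$. So $f$ is a sum of functions $s_{\X,\alpha}$, and is
valuative. Applying $f$ to the relation shows that the coefficient of $[\Pi]$ is
$0$, a contradiction.
\end{proof}

\appendix
\section{Comparison of the valuative properties}\label{app}

In this appendix a \emph{base polytope} is the base polytope of a member of $S$.
By \eqref{eq:greedy}, $\rk(A)$ is the maximum of $x(A)$ on $Q(\rk)$. A function
$f$ on $S$ may therefore be viewed as a function on base polytopes. We give it
the value $0$ on the empty polytope.

Fix $\rk\in S$, and write $h_A(x)=x(A)-\rk(A)$, so that $h_\emptyset=h_E=0$ on
$\Delta$. For $B\subseteq E$, define
\[
\rk^B(A)=\rk(A\cap B)+\rk(A\cup B)-\rk(B).
\]
This is the direct sum of the restriction to $B$ and the contraction by $B$. It
is weakly increasing, submodular, at most $\rk$, and equal to $\rk$ at
$\emptyset$ and $E$. So $\rk^B\in S$. Moreover
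\begin{equation}\label{eq:h}
x(A)\le\rk^B(A)\iff h_{A\cap B}(x)+h_{A\cup B}(x)\le h_B(x).
\end{equation}
For $x\in\Delta$ and $A=E\setminus B$, this condition says that $h_B(x)\ge0$. It
follows that $Q(\rk^B)$ is the face of $Q(\rk)$ on which $h_B=0$. Every facet
has this form, so by iteration every nonempty face of a base polytope is a base
polytope.

\begin{definition}
A \emph{decomposition} is an equality $\Pi=\Pi_1\cup\dots\cup\Pi_m$ of base
polytopes in which any two pieces are disjoint or meet in a proper face of each.
The function $f$ is \emph{weakly valuative} if for every decomposition
\begin{equation}\label{eq:ie}
f(\Pi)=\sum_{\emptyset\ne I\subseteq\{1,\dots,m\}}(-1)^{|I|-1}
f\Big(\bigcap_{k\in I}\Pi_k\Big).
\end{equation}
\end{definition}

A weakly valuative $f$ still satisfies \eqref{eq:ie} if the common faces are not
required to be proper. Indeed, if $\Pi_k\subseteq\Pi_l$ with $k\ne l$, then the
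terms with $k\in I$ cancel in pairs under adding or removing $l$, so the piece
$\Pi_k$ can be dropped.

\begin{lemma}\label{lem:weak}
If $f$ is weakly valuative then, in the notation of Lemma~\ref{lem:uncross},
\begin{equation}\label{eq:ffour}
f(Q_L)=f(Q_{L_1})+f(Q_{L_2})-f(Q_{L_0}).
\end{equation}
\end{lemma}

\begin{proof}
We cut $Q_{L_0}$ according to which inequality is most violated. For $B\in L$,
let
\[
R(B)=\{x\in Q_{L_0}\mid h_B(x)\ge h_D(x)\text{ for all }D\in L\}.
\]
Then $R(\emptyset)=Q_L$. The intersection $R(B)\cap R(D)$ is the zero set of the
affine function $h_B-h_D$ on $R(B)$, where this function is nonnegative. So any
two of these polytopes are disjoint or meet in a common face.

Let $B\in L\setminus L_1$, so that $i\in B$ and $j\notin B$. Consider the
lattice
\[
L'=\{A\subseteq E\mid A\cap B\in L,\ A\cup B\in L,\text{ and }
(i\in A\Rightarrow j\in A)\}.
\]
We claim that
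\begin{equation}\label{eq:cell}
R(B)=Q_{L'}(\rk^B)\subseteq Q_{L_1}.
\end{equation}
The inclusion holds because $L_1\subseteq L'$ and $\rk^B\le\rk$. For the
equality, first let $x\in R(B)$ and $A\in L'$. If $i\notin A$ then
$A\cap B\in L_0$, and if $i\in A$ then $A\cup B\in L_0$. So one of
$h_{A\cap B}(x)$ and $h_{A\cup B}(x)$ is at most $0$, while the other is at most
$h_B(x)$. By \eqref{eq:h}, $x\in Q_{L'}(\rk^B)$.

Conversely, let $x\in Q_{L'}(\rk^B)\subseteq Q_{L_0}$ and $D\in L$. The sets
$D\setminus B$ and $D\cup(E\setminus B)$ belong to $L'$. For these two sets,
\eqref{eq:h} gives $h_{D\cup B}(x)\le h_B(x)$ and $h_{D\cap B}(x)\le h_B(x)$. By
submodularity,
\[
h_D(x)\le h_{D\cap B}(x)+h_{D\cup B}(x)-h_B(x)\le h_B(x).
\]
So $x\in R(B)$, and \eqref{eq:cell} is proved. By Lemma~\ref{lem:conv}, $R(B)$
is a base polytope contained in $Q_{L_1}$. Symmetrically, for
$B\in L\setminus L_2$ it is a base polytope contained in $Q_{L_2}$.

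Let $k\in\{0,1,2\}$. At a point of $Q_{L_k}\setminus Q_L$, the maximum of the
$h_B$ over $B\in L$ is positive, so it is attained at some $B\notin L_k$. Hence
\[
Q_{L_k}=Q_L\cup\bigcup_{B\in L\setminus L_k}R(B).
\]
Writing $R_I=\bigcap_{B\in I}R(B)$, we obtain from \eqref{eq:ie} that
\[
f(Q_{L_k})-f(Q_L)=\sum_{\emptyset\ne I\subseteq L\setminus L_k}
(-1)^{|I|-1}\big(f(R_I)-f(R_I\cap Q_L)\big).
\]
Now $L\setminus L_0$ is the disjoint union of $L\setminus L_1$ and
$L\setminus L_2$. If $I$ meets both parts, then
$R_I\subseteq Q_{L_1}\cap Q_{L_2}=Q_L$, and its term vanishes. So the sum for
$k=0$ equals the sum for $k=1$ plus the sum for $k=2$. This is \eqref{eq:ffour}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Indicator functions satisfy the identities in (b) and (c), so (a) implies both.
Conversely, (b) implies \eqref{eq:ffour} by Lemma~\ref{lem:weak}, and (c)
implies \eqref{eq:ffour} by Lemmas~\ref{lem:uncross} and~\ref{lem:conv}. Running
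the recursion of Proposition~\ref{prop:chains} with \eqref{eq:ffour} in place of
\eqref{eq:four} gives
\[
f(\rk)=\sum_C n_C\,f\big(Q_C(\rk)\big).
\]
Each term depends only on the increments of $\rk$ along one maximal chain. So
$f$ is a combination of the $s_{\X,\alpha}$ with coefficients in the target
group. The $s_{\X,\alpha}$ are valuative by Proposition~\ref{prop:s}, and
therefore so is $f$.
\end{proof}

\end{document}
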